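\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gaD}{\gamma_{{}_D}}
\newcommand{\gaN}{\gamma_{{}_N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\mor}{\operatorname{Mor}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
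\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hadamard-type formulas by counting negative squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $-\Delta+V$ be a matrix Schr\"odinger operator on the dilates $t\Om$ of a
star-shaped Lipschitz domain, with Dirichlet or nonlocal Robin boundary
conditions. Latushkin and Sukhtayev expanded its eigenvalues, of any
multiplicity, to second order in $t$, and expressed their slopes through the
Maslov crossing form. We give a short, self-contained proof of both results.
A single rescaling of the quadratic form counts the eigenvalues lying below a
test parabola, and this count gives both terms of the expansion at once. The
argument uses no resolvent expansions, no perturbed eigenfunctions or spectral
projections, and no perturbation theorem for matrices. The potential is only
required to be of class $C^1$.
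\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give an elementary proof of two theorems of Latushkin and
Sukhtayev \cite{LS} on the eigenvalues of a Schr\"odinger operator on a
shrinking star-shaped domain. The first identifies the slopes of the eigenvalue
curves with values of the Maslov crossing form. The second gives the quadratic
terms of these curves.

Formulas for the variation of an eigenvalue with the domain originate with
Rayleigh and Hadamard; see \cite{GS,Henry}. The symplectic setting used here is
due to Deng and Jones \cite{DJ} and to Cox, Jones, Latushkin and Sukhtayev
\cite{CJLS}. The difficulty is that the eigenvalue may be multiple while the
family of operators is not analytic. The proof in \cite{LS} expands, in turn,
the resolvent, the Riesz projection, Kato's transformation operator and the
reduced operator. It then applies the finite-dimensional result
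\cite[Theorem II.5.11]{Kato}, and takes the Lagrangian path and its crossing
form from \cite{CJLS}. The abstract versions by Latushkin and Sukhtaiev
\cite{LS1,LS2} use the same reduction. Curran and Sukhtaiev \cite{CS} also
obtain crossing form formulas by Lyapunov--Schmidt reduction, for simple
eigenvalues of certain non-selfadjoint operators. The closest variational
treatment is that of Suzuki and Tsuchiya \cite{ST}. For twice differentiable
families of forms they first prove convergence of the eigenspaces, then find the
first derivatives of the eigenvalues, and then the second.

We count eigenvalues instead of following them. Put $s=t-t_0$. The number of
eigenvalues below a parabola $p(s)$ is the Morse index of a quadratic form, so
it is unchanged by every invertible substitution, unitary or not. We split the
form domain into three fixed subspaces and dilate them by $s^{-1}$, $|s|^{-1/2}$
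and $1$. The form then has a nondegenerate limit, whose index is found by
completing a square (Lemma~\ref{count}). This one computation replaces the four
expansions and the finite-dimensional theorem. It uses second derivatives of the
form only on the unperturbed eigenspace. On the symplectic side, we parametrize
the Lagrangian path by a Robin-to-Dirichlet map, and read off the crossing form
from Green's formula.

The devices involved have earlier sources. Scaling by powers of the small
parameter, followed by a Schur complement, is Lidskii's method for matrices
\cite{Li,MBO}; Usevich and Barthelm\'e \cite{UB} develop it for symmetric
matrices. Computing an index by completing a square is Haynsworth's argument
\cite{Hay}, which Berkolaiko and Kuchment \cite{BK} use to study Hessians of
eigenvalues. The two finite-dimensional forms in our limit correspond to the
first two partial signatures of \cite{GPP}. Robin-to-Dirichlet maps on Lipschitz
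domains are studied in \cite{GM}, and the formula for the crossing form was
first proved, in this generality, in \cite{CJLS}. None of these results is
assumed below. The proofs of the two theorems rely only on basic Sobolev space
and Fredholm theory, the representation of closed forms by selfadjoint
operators, and the min-max principle.

Section~\ref{sec2} contains the statements. In Section~\ref{sec3} we record what
is needed about the Morse index and compute the crossing form. The theorems are
proved in Section~\ref{sec4}.

\medskip
{\bf Notations.} All spaces are real, and functions take values in $\bbR^N$
unless stated otherwise. We write $\|\cdot\|$ for the $L^2$ norm, and
$\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\Om)$ and the
dualities extending it. The pairing of $H^{-1/2}(\dOm)$ with $H^{1/2}(\dOm)$ is
$\langle\cdot,\cdot\rangle_{1/2}$. A star denotes the dual space or the
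transposed operator, and a dot denotes the $t$-derivative, which is one-sided at
$t=1$. The outer unit normal is $\nu$. The Dirichlet trace
$\gaD\colon H^1(\Om)\to H^{1/2}(\dOm)$ is onto and has kernel $H^1_0(\Om)$. For
$u\in H^1(\Om)$ with $\Delta u\in L^2(\Om)$, the Neumann trace is defined by
Green's formula
\begin{equation}\label{green}
\langle\gaN u,\gaD v\rangle_{1/2}
=\langle\nabla u,\nabla v\rangle+\langle\Delta u,v\rangle,
\qquad v\in H^1(\Om).
\end{equation}

\section{Assumptions and main results}\label{sec2}

The space $\cH=H^{1/2}(\dOm)\times H^{-1/2}(\dOm)$ carries the symplectic form
\[
\omega\big((f_1,g_1),(f_2,g_2)\big)
=\langle g_2,f_1\rangle_{1/2}-\langle g_1,f_2\rangle_{1/2}.
\]
The following assumptions are in force throughout.

\begin{hypothesis}\label{hyp}
(i) $\Om\subset\bbR^d$, $d\ge2$, is a bounded Lipschitz domain, star-shaped with
respect to the origin. We put $\Om_t=t\Om\subset\Om$ for $t\in(0,1]$.

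(ii) Either $\cG\subset\cH$ is the graph of a compact operator
$\Theta=\Theta^*\colon H^{1/2}(\dOm)\to H^{-1/2}(\dOm)$, and then
$H^1_\cG=H^1(\Om)$; or $\cG=\{0\}\times H^{-1/2}(\dOm)$ is the Dirichlet
subspace, and then $H^1_\cG=H^1_0(\Om)$ and $\Theta=0$.

(iii) $V\in C^1(\overline\Om;\bbR^{N\times N})$ has symmetric values.
\hfill$\Diamond$
\end{hypothesis}

These are the assumptions of \cite[Theorems 2.2 and 2.5]{LS}, without the
semiboundedness condition imposed there on $\Theta$.

Let $(U_tw)(x)=t^{d/2}w(tx)$ and $(U^\partial_th)(x)=t^{(d-1)/2}h(tx)$ be the
unitary dilations from $\Om_t$ to $\Om$ and from $\dOm_t$ to $\dOm$, the latter
extended to $H^{-1/2}$ by duality. We denote by $L^{\Om_t}_\cG$ the operator
$-\Delta+V$ on the functions $w\in H^1(\Om_t)$ with $\Delta w\in L^2(\Om_t)$ and
$(U_t^\partial\gaD w,U_t^\partial\gaN w)\in\cG$. Set
\[
V^t(x)=t^2V(tx),\qquad V_{\lambda,t}=V^t-t^2\lambda,\qquad
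\tr_tu=(\gaD u,t^{-1}\gaN u),\qquad \Theta_D=\gaD^*\Theta\gaD.
\]
For $u=U_tw$, a change of variables gives $\gaD u=t^{1/2}U_t^\partial\gaD w$ and,
by \eqref{green}, $\gaN u=t^{3/2}U_t^\partial\gaN w$. Hence
\begin{equation}\label{scale}
L^t_\cG:=t^2\,U_tL^{\Om_t}_\cG U_t^{-1}
\end{equation}
is the operator $-\Delta+V^t$ in $L^2(\Om)$ with the boundary condition
$\tr_tu\in\cG$. By \eqref{green}, it is the operator associated with the form
\[
\fl^t(u,v)=\langle\nabla u,\nabla v\rangle+\langle V^tu,v\rangle
-t\langle\Theta_Du,v\rangle,\qquad u,v\in H^1_\cG.
\]
It is selfadjoint and bounded below, with compact resolvent; see
Subsection~\ref{ssMor}.

Fix $t_0\in(0,1]$ and an eigenvalue $\lambda_0$ of $L^{\Om_{t_0}}_\cG$ of
multiplicity $m$, and put $\lambda^{t_0}=t_0^2\lambda_0$. Let $P$ be the
orthogonal projection onto $\cE=\ker(L^{t_0}_\cG-\lambda^{t_0})$. Let $S$ be the
reduced resolvent, which vanishes on $\cE$ and inverts
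$L^{t_0}_\cG-\lambda^{t_0}$ on $\cE^\perp$. Both extend to bounded operators from
$(H^1_\cG)^*$ to $H^1_\cG$; for $S$ see \eqref{S}. With
$D=\dot V^{t_0}-\Theta_D$, define symmetric operators on $\cE$ by
\begin{equation}\label{T}
T^{(1)}=PDP,\qquad T^{(2)}=\tfrac12P\ddot V^{t_0}P-PDSDP.
\end{equation}

\begin{remark}
Multiplying out $DSD$ gives the operators $T^{(1)}$ and $T^{(2)}$ of \cite{LS}.
For $V\in C^1$ the function $\ddot V^t$ need not exist, and we read
$P\ddot V^{t_0}P$ as the second derivative of $t\mapsto PV^tP$ at $t_0$. This
derivative always exists by Lemma~\ref{C2}, and has the usual value when
$V\in C^2$.\hfill$\Diamond$
\end{remark}

Let $u_1,\dots,u_m$ be any orthonormal basis of $\cE$ consisting of eigenvectors
of $T^{(1)}$, say $T^{(1)}u_j=\lambda^{(1)}_ju_j$. Let $\cK_t$ be the space of
all weak solutions $u\in H^1(\Om)$ of $-\Delta u+V_{\lambda_0,t}u=0$, and put
\[
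\Upsilon(t)=\tr_t(\cK_t),\qquad q_j=\tr_{t_0}u_j\in\Upsilon(t_0)\cap\cG.
\]
We show in Section~\ref{sec3} that $\Upsilon$ is a $C^1$ Lagrangian path, and
recall there the definition of its crossing form $\fm_{t_0}$.

\begin{theorem}[Slopes and the crossing form]\label{main1}
Exactly $m$ eigenvalues of $L^{\Om_t}_\cG$, counted with multiplicity, tend to
$\lambda_0$ as $t\to t_0$. They can be labelled
$\lambda_1(t),\dots,\lambda_m(t)$ so that each is differentiable at $t_0$ and
\begin{equation}\label{slope}
\dot\lambda_j(t_0)=\frac1{t_0^2}\big(\lambda_j^{(1)}-2t_0\lambda_0\big)
=\frac1{t_0}\fm_{t_0}(q_j,q_j).
\end{equation}
Moreover,
\begin{equation}\label{cross}
\fm_{t_0}(q_j,q_j)=\frac1{t_0}\langle\dot V_{\lambda_0,t_0}u_j,u_j\rangle
-\frac1{t_0^2}\langle\gaN u_j,\gaD u_j\rangle_{1/2}.
\end{equation}
\end{theorem}

\begin{corollary}[Boundary integrals]\label{bdry}
If $u=u_j$ belongs to $H^2(\Om)$, then
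\begin{equation}\label{bint}
\begin{split}
\dot\lambda_j(t_0)=\frac1{t_0^3}\int_\dOm\Big(&\big(|\nabla u|^2
+t_0^2\,(V(t_0x)-\lambda_0)u\cdot u\big)(x\cdot\nu)\\
&-2\big((x\cdot\nabla)u\big)\cdot\partial_\nu u
+(1-d)\,u\cdot\partial_\nu u\Big)\,d\sigma.
\end{split}
\end{equation}
If $\cG$ is the Dirichlet subspace and $\dOm$ is of class $C^{1,r}$ with
$1/2<r<1$, then
\begin{equation}\label{dir}
\dot\lambda_j(t_0)=-\frac1{t_0^3}\int_\dOm|\partial_\nu u_j|^2(x\cdot\nu)\,d\sigma<0.
\end{equation}
\end{corollary}

This corollary corresponds to \cite[Theorem 2.3 and Corollary 2.4]{LS}. The
factor $t_0^2$ in \eqref{bint} is missing from the arXiv version of that paper;
it makes no difference when $t_0=1$ or in the Dirichlet case.

For the quadratic terms, as in \cite{LS}, we let the index $i=1,\dots,m'$ run
over the \emph{distinct} eigenvalues $\lambda_i^{(1)}$ of $T^{(1)}$. Let $P_i$ be
the corresponding orthogonal eigenprojections and $m_i$ their ranks. Let
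$\lambda^{(2)}_{ik}$, $k=1,\dots,m_i$, be the eigenvalues of $P_iT^{(2)}P_i$ on
$\ran(P_i)$.

\begin{theorem}[Second-order expansion]\label{main2}
The eigenvalues in Theorem~\ref{main1} can be labelled $\lambda_{ik}(t)$,
$1\le i\le m'$, $1\le k\le m_i$, so that, as $t\to t_0$,
\begin{equation}\label{asym}
\begin{split}
\lambda_{ik}(t)=\lambda_0
&+\Big(\frac{\lambda_i^{(1)}}{t_0^2}-\frac{2\lambda_0}{t_0}\Big)(t-t_0)\\
&+\Big(\frac{\lambda_{ik}^{(2)}}{t_0^2}-\frac{2\lambda_i^{(1)}}{t_0^3}
+\frac{3\lambda_0}{t_0^2}\Big)(t-t_0)^2+o\big((t-t_0)^2\big).
\end{split}
\end{equation}
\end{theorem}

\section{Preliminaries: the Morse index and the crossing form}\label{sec3}

\subsection{The Morse index}\label{ssMor}
There is a constant $C$ such that
$|\langle\Theta_Du,u\rangle|\le\frac12\|u\|_{H^1}^2+C\|u\|^2$ on $H^1(\Om)$.
Otherwise there would be $H^1$-unit vectors $v_k$ with $\|v_k\|\to0$ and
$|\langle\Theta_Dv_k,v_k\rangle|>\frac12$. This is impossible, since $v_k\to0$
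weakly in $H^1(\Om)$ and $\Theta_D$ is compact. With a larger $C$ we therefore
have
\begin{equation}\label{gard}
\fl^t(u,u)\ge\tfrac12\|u\|_{H^1}^2-C\|u\|^2,\qquad u\in H^1_\cG,\ t\in(0,1].
\end{equation}
So $\fl^t$ is closed and bounded below, and $L^t_\cG$ is selfadjoint. Its
resolvent is compact because $H^1(\Om)$ embeds compactly in $L^2(\Om)$. Let
$\mu_1(t)\le\mu_2(t)\le\cdots$ be its eigenvalues.

The Morse index $\mor(\fa)$ of a symmetric form $\fa$ is the largest dimension of
a subspace on which $\fa$ is negative definite. The min-max principle says that
\begin{equation}\label{minmax}
\mor(\fl^t-\mu)=\card\{\ell:\mu_\ell(t)<\mu\},\qquad\mu\in\bbR.
\end{equation}

Call a bounded symmetric form $\fa$ on a Hilbert space $\cX$ \emph{stable} if
$\cX$ is a direct sum of closed subspaces $\cX_-$ and $\cX_+$, where
$\dim\cX_-<\infty$ and $\pm\fa(u,u)\ge c\|u\|_\cX^2$ on $\cX_\pm$ for some $c>0$.
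Every symmetric form at distance less than $c$ from $\fa$ is negative definite on
$\cX_-$ and positive definite on $\cX_+$, so its index is $\dim\cX_-$. Thus
\emph{the Morse index is constant near a stable form}. Stability is preserved by
isomorphisms and by finite direct sums, and indices add in a direct sum.
Nondegenerate forms on finite-dimensional spaces are stable.

\begin{lemma}\label{stab}
For every $\mu\in\bbR$, the form $\fl^{t_0}-\mu$ is stable on the
$L^2$-orthogonal complement of $\ker(L^{t_0}_\cG-\mu)$ in $H^1_\cG$. Its index
there is $\card\{\ell:\mu_\ell(t_0)<\mu\}$.
\end{lemma}

\begin{proof}
Let $\cX_-$ be spanned by the eigenfunctions with eigenvalues less than $\mu$.
Let $\cX_+$ consist of the elements of $H^1_\cG$ that are $L^2$-orthogonal to all
eigenfunctions with eigenvalues at most $\mu$. The form is negative definite on
the finite-dimensional space $\cX_-$. On $\cX_+$ it is at least $\delta\|u\|^2$
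for some $\delta>0$, so \eqref{gard} gives
$\frac12\|u\|^2_{H^1}\le\big(1+(C+|\mu|)/\delta\big)(\fl^{t_0}-\mu)(u,u)$.
\end{proof}

We draw two consequences. First, take $\mu$ outside the spectrum of
$L^{t_0}_\cG$. The map $t\mapsto\fl^t$ is $C^1$ in the norm of bounded forms on
$H^1_\cG$, so the number \eqref{minmax} is constant near $t_0$. Hence each
$\mu_\ell$ is continuous at $t_0$. If
\[
n=\card\{\ell:\mu_\ell(t_0)<\lambda^{t_0}\},
\]
then the eigenvalues tending to $\lambda^{t_0}$ are exactly
$\mu_{n+1}(t),\dots,\mu_{n+m}(t)$.

Second, take $\mu=\lambda^{t_0}$. The form $\fa_0=\fl^{t_0}-\lambda^{t_0}$ is
stable of index $n$ on $\cF=H^1_\cG\cap\cE^\perp$. The subspaces $\cX_\pm$ are
$\fa_0$-orthogonal. Applying the Riesz representation theorem on each of them, we
obtain a unique bounded operator $S\colon(H^1_\cG)^*\to\cF$ with
\begin{equation}\label{S}
\fa_0(S\varphi,z)=\langle\varphi,z\rangle,\qquad
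\varphi\in(H^1_\cG)^*,\ z\in\cF.
\end{equation}
On $L^2(\Om)$ this operator is the reduced resolvent.

\subsection{The Lagrangian path}
Define a $C^1$ family of symmetric operators
$B_t\colon H^1(\Om)\to H^1(\Om)^*$ by
\begin{equation}\label{B}
t\langle B_tu,v\rangle
=\langle\nabla u,\nabla v\rangle+\langle V_{\lambda_0,t}u,v\rangle.
\end{equation}
By \eqref{green}, for $u\in H^1(\Om)$ and $g\in H^{-1/2}(\dOm)$,
\begin{equation}\label{weak}
B_tu=\gaD^*g\quad\Longleftrightarrow\quad
u\in\cK_t\ \text{ and }\ t^{-1}\gaN u=g.
\end{equation}
Let $\iota\colon H^{1/2}(\dOm)\to H^{-1/2}(\dOm)$ be the compact embedding
through $L^2(\dOm)$.

\begin{lemma}\label{robin}
For some $c\in\bbR$, the operator $A_t=B_t+c\,\gaD^*\iota\gaD$ is invertible for
all $t$ near $t_0$.
\end{lemma}

\begin{proof}
The operator $tA_t$ is a compact perturbation of the Riesz isomorphism
$J\colon H^1(\Om)\to H^1(\Om)^*$, so it suffices to make $A_{t_0}$ injective.
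Suppose that for every $c$ its kernel contains some $u_c\ne0$. Symmetry gives
$(c-c')\langle\gaD u_c,\gaD u_{c'}\rangle_{L^2(\dOm)}=0$. Since $L^2(\dOm)$ is
separable, one of the functions $u=u_c$ has $\gaD u=0$, and then $B_{t_0}u=0$.
Its extension by zero belongs to $H^1(\bbR^d)$ and solves
$\Delta u=V_{\lambda_0,t_0}u$ in all of $\bbR^d$.

We finish with Carleman's argument for a linear weight. For $\tau>0$, the
function $v=e^{\tau x_1}u$ satisfies
$(\Delta-2\tau\partial_1+\tau^2)v=V_{\lambda_0,t_0}v$. The symbol of the operator
on the left has imaginary part $-2\tau\xi_1$. Plancherel's theorem and the
Poincar\'e inequality in the variable $x_1$ give
\[
2\tau\|\partial_1v\|\le\|V_{\lambda_0,t_0}v\|
\le\|V_{\lambda_0,t_0}\|_\infty\operatorname{diam}(\Om)\,\|\partial_1v\|.
\]
For large $\tau$ this forces $v=0$, a contradiction.
\end{proof}

\begin{lemma}\label{path}
For $t$ near $t_0$, the subspace $\Upsilon(t)$ is Lagrangian and forms a Fredholm
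pair with $\cG$. The orthogonal projection onto it is a $C^1$ function of $t$.
\end{lemma}

\begin{proof}
The Robin-to-Dirichlet map $M_t=\gaD A_t^{-1}\gaD^*$ is symmetric and $C^1$ in
$t$. With $f=\gaD u$ and $h=g+c\iota f$, the equation in \eqref{weak} reads
$u=A_t^{-1}\gaD^*h$. Therefore
\[
\Upsilon(t)=\{(f,g):f=M_t(g+c\iota f)\}=\ran(\Phi_t),\qquad
\Phi_th=(M_th,\,h-c\iota M_th).
\]
The identity
$\omega((f,g),\Phi_th)=\langle h,f-M_t(g+c\iota f)\rangle_{1/2}$ shows that
$\Upsilon(t)$ equals its own $\omega$-annihilator, that is, it is Lagrangian. The
operator $\Phi_t$ has the left inverse $(f,g)\mapsto g+c\iota f$. So the
projection onto its range is $\Phi_t(\Phi_t^\dagger\Phi_t)^{-1}\Phi_t^\dagger$,
where $\dagger$ denotes the Hilbert space adjoint, and this is $C^1$.

Finally, $\cG$ is the kernel of the surjection $\pi(f,g)=g-\Theta f$, or of
$\pi(f,g)=f$ in the Dirichlet case. The pair is Fredholm if $\pi\Phi_t$ is. In
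the first case $\pi\Phi_t=I-(c\iota+\Theta)M_t$ is a compact perturbation of the
identity. In the second, $\pi\Phi_t=M_t$ is a compact perturbation of
$t\gaD J^{-1}\gaD^*$, which is invertible because $\gaD$ is onto.
\end{proof}

\subsection{The crossing form}
By Lemma~\ref{path}, for $t$ near $t_0$ the space $\Upsilon(t)$ is the graph of an
operator $R_t\colon\Upsilon(t_0)\to\Upsilon(t_0)^\perp$ that is $C^1$ in $t$ and
vanishes at $t_0$. The \emph{crossing form} is defined by
\[
\fm_{t_0}(q,q')=\omega(q,\dot R_{t_0}q'),\qquad q,q'\in\Upsilon(t_0)\cap\cG.
\]
Any $C^1$ curve $q(t)\in\Upsilon(t)$ with $q(t_0)=q$ can be written as
$y(t)+R_ty(t)$, where $y(t)$ is its projection onto $\Upsilon(t_0)$. Then
$\dot q(t_0)=\dot y(t_0)+\dot R_{t_0}q$. As $\omega$ vanishes on $\Upsilon(t_0)$,
\begin{equation}\label{curve}
\fm_{t_0}(q,q)=\omega(q,\dot q(t_0)).
\end{equation}

\begin{lemma}\label{form}
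If $u\in\cE$ and $q=\tr_{t_0}u$, then
$\fm_{t_0}(q,q)=\langle\dot B_{t_0}u,u\rangle$.
\end{lemma}

\begin{proof}
Write $q=\Phi_{t_0}h$, and put $u(t)=A_t^{-1}\gaD^*h$ and
$q(t)=\tr_tu(t)=\Phi_th$. Then $u(t_0)=u$, and \eqref{weak} gives
\[
\omega(q,q(t))=\langle B_tu(t),u\rangle-\langle B_{t_0}u,u(t)\rangle
=\langle(B_t-B_{t_0})u,u(t)\rangle.
\]
Divide by $t-t_0$, let $t\to t_0$, and use \eqref{curve}.
\end{proof}

\section{Proofs of the main results}\label{sec4}

\subsection{Expansion of the eigenvalues}
We first check that \eqref{T} makes sense for $V\in C^1$. For $V\in C^2$ the next
lemma is immediate.

\begin{lemma}\label{C2}
For $u,v\in H^1(\Om)$, the function $t\mapsto\langle V^tu,v\rangle$ is $C^2$ on
$(0,1]$.
\end{lemma}

\begin{proof}
We have $\dot V^t(x)=tW(tx)$, where $W(y)=2V(y)+(y\cdot\nabla)V(y)$ is continuous.
Products of components of $u$ and $v$ lie in $W^{1,1}(\Om)$. So it suffices to
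show that $I(t)=\int_\Om F(tx)f(x)\,dx$ is $C^1$ for scalar functions
$F\in C(\overline\Om)$ and $f\in W^{1,1}(\Om)$. If $F$ is a polynomial, then
$t\partial_t[F(tx)]=x\cdot\nabla_x[F(tx)]$, and integration by parts gives
\[
t\dot I(t)=\int_\dOm F(tx)f(x)(x\cdot\nu)\,d\sigma
-\int_\Om F(tx)\dv\big(f(x)x\big)\,dx.
\]
The right side is bounded by $C\|F\|_{C(\overline\Om)}\|f\|_{W^{1,1}}$, uniformly
in $t$. Approximating a continuous $F$ uniformly by polynomials completes the
proof.
\end{proof}

From now on $s=t-t_0$, with $t\in(0,1]$. Consider the $m$ polynomials
\[
p_{ik}(s)=\lambda^{t_0}+\lambda_i^{(1)}s+\lambda_{ik}^{(2)}s^2,
\qquad 1\le i\le m',\ 1\le k\le m_i.
\]
The main step is the following count, proved in Subsection~\ref{ssCount}.

\begin{lemma}\label{count}
Let $p(s)=\lambda^{t_0}+\alpha s+\beta s^2$, where $\alpha$ is an eigenvalue of
$T^{(1)}$ and $p$ is none of the polynomials $p_{ik}$. Then, for all sufficiently
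small $s\ne0$,
\begin{equation}\label{eqcount}
\card\{\ell:\mu_\ell(t_0+s)<p(s)\}=n+\card\{(i,k):p_{ik}(s)<p(s)\}.
\end{equation}
\end{lemma}

Fix the sign of $s$, and list the $p_{ik}$ as $p_1,\dots,p_m$ so that
$p_1(s)\le\dots\le p_m(s)$ for all small $s$ of that sign. For each $j$ and each
small $\varepsilon>0$, the lemma applies to $p=p_j\pm\varepsilon s^2$. The right
side of \eqref{eqcount} is at most $n+j-1$ for the minus sign, and at least $n+j$
for the plus sign. Hence, for small $s$,
\[
p_j(s)-\varepsilon s^2\le\mu_{n+j}(t_0+s)<p_j(s)+\varepsilon s^2.
\]
Thus $\mu_{n+j}(t_0+s)=p_j(s)+o(s^2)$. By \eqref{scale} and
Subsection~\ref{ssMor}, the eigenvalues of $L_\cG^{\Om_t}$ that tend to
$\lambda_0$ are the $m$ numbers $t^{-2}\mu_{n+j}(t)$. On each side of $t_0$, give
$t^{-2}\mu_{n+j}(t)$ the label $(i,k)$ of $p_j$. We obtain
\begin{equation}\label{exp}
t^2\lambda_{ik}(t)=t_0^2\lambda_0+\lambda_i^{(1)}s+\lambda_{ik}^{(2)}s^2+o(s^2)
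\quad\text{as }s\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
The first equality in \eqref{slope} follows from \eqref{exp}, since each
$\lambda_i^{(1)}$ occurs there $m_i$ times. Differentiating \eqref{B} gives
$t_0\dot B_{t_0}=\dot V_{\lambda_0,t_0}-B_{t_0}$. By \eqref{weak} and the boundary
condition,
\[
\langle B_{t_0}u_j,u_j\rangle=t_0^{-1}\langle\gaN u_j,\gaD u_j\rangle_{1/2}
=\langle\Theta_Du_j,u_j\rangle;
\]
in the Dirichlet case all three terms are zero. Lemma~\ref{form} now yields
\eqref{cross}. Since $\dot V_{\lambda_0,t_0}=\dot V^{t_0}-2t_0\lambda_0$, it also
yields
\[
t_0\,\fm_{t_0}(q_j,q_j)=\langle Du_j,u_j\rangle-2t_0\lambda_0
=\lambda_j^{(1)}-2t_0\lambda_0,
\]
which is the second equality in \eqref{slope}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bdry}]
We use Rellich's multiplier $(x\cdot\nabla)u$; cf.\ \cite{Re}. Put
$Q=V_{\lambda_0,t_0}$, so that $\Delta u=Qu$ and
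$t_0\dot V_{\lambda_0,t_0}=2Q+(x\cdot\nabla)Q$. The vector field $X$ with
components
\[
X_\ell=\big(|\nabla u|^2+Qu\cdot u\big)x_\ell
-\big(2(x\cdot\nabla)u+(d-2)u\big)\cdot\partial_\ell u
\]
belongs to $W^{1,1}(\Om)$, and direct differentiation gives
$\dv X=\big(2Q+(x\cdot\nabla)Q\big)u\cdot u$. By \eqref{slope}, \eqref{cross} and
the divergence theorem,
$t_0^3\dot\lambda_j(t_0)=\int_\dOm(X\cdot\nu-u\cdot\partial_\nu u)\,d\sigma$.
This is \eqref{bint}.

On a bounded $C^{1,r}$ domain with $1/2<r<1$, every $u\in H^1_0(\Om)$ with
$\Delta u\in L^2(\Om)$ belongs to $H^2(\Om)$ \cite[Appendix A]{GLMZ}. In the
Dirichlet case we have $u=0$ and $\partial_\ell u=\nu_\ell\partial_\nu u$ on
$\dOm$, so \eqref{bint} becomes the equality in \eqref{dir}. The continuous
function $x\cdot\nu$ is nonnegative because $\Om$ is star-shaped, and its
integral is $d|\Om|$. It is therefore positive on $\dOm\cap O$ for some ball $O$
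centered on $\dOm$. If the integral in \eqref{dir} vanished, the extension of $u$
by zero would solve $\Delta u=Qu$ in $\Om\cup O$. But an $H^2_{\rm loc}$ vector
function with $|\Delta u|\le C|u|$ on a connected open set is zero if it vanishes
on a nonempty open subset \cite{Ar}. This contradicts $\|u\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Multiply \eqref{exp} by $t^{-2}=t_0^{-2}-2t_0^{-3}s+3t_0^{-4}s^2+O(s^3)$.
\end{proof}

\subsection{Proof of Lemma \ref{count}}\label{ssCount}
By \eqref{minmax}, the left side of \eqref{eqcount} is the Morse index of
$\fa_s=\fl^{t_0+s}-p(s)$. The differentiability of $\fl^t$ and Lemma~\ref{C2}
give, in the norm of bounded forms,
\begin{alignat*}{2}
\fa_s&=\fa_0+s\,\fa^{(1)}+o(s)&\quad&\text{on }H^1_\cG\times H^1_\cG,\\
\fa_s&=s\,\fa^{(1)}+s^2\fa^{(2)}+o(s^2)&&\text{on }\cE\times\cE.
\end{alignat*}
Here $\fa^{(1)}$ is the form of $D-\alpha$, and $\fa^{(2)}$ is the form of
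$\frac12P\ddot V^{t_0}P-\beta$. Let $\cE_0=\ker(T^{(1)}-\alpha)\subset\cE$, and
let $\cE_1$ be its orthogonal complement in $\cE$. Then
\[
H^1_\cG=\cE_0\dotplus\cE_1\dotplus\cF,\qquad
\fa_0(\cE,H^1_\cG)=0,\qquad\fa^{(1)}(\cE_0,\cE)=0.
\]

Fix the sign $\kappa=\pm1$ of $s$, and make the invertible substitution
\[
u=s^{-1}v+|s|^{-1/2}w+z,\qquad (v,w,z)\in\cE_0\times\cE_1\times\cF.
\]
It preserves the Morse index. By the preceding formulas, the block matrix of
$\fa_s$ in the new variables is
\[
\begin{pmatrix}
\fa^{(2)}+o(1)&O(|s|^{1/2})&\fa^{(1)}+o(1)\\
O(|s|^{1/2})&\kappa\,\fa^{(1)}+o(1)&O(|s|^{1/2})\\
\fa^{(1)}+o(1)&O(|s|^{1/2})&\fa_0+o(1)
\end{pmatrix}.
\]
As $s\to0$, it converges in norm to the quadratic form
\[
\fa^{(2)}(v,v)+\kappa\,\fa^{(1)}(w,w)+2\fa^{(1)}(v,z)+\fa_0(z,z).
\]
Since $\langle v,z\rangle=0$, formula \eqref{S} gives
$\fa^{(1)}(v,z)=\fa_0(SDv,z)$ and $\fa_0(SDv,SDv)=\langle DSDv,v\rangle$. We
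complete the square by the invertible change $z'=z+SDv$. The limit becomes
\begin{equation}\label{limit}
\big\langle(T^{(2)}-\beta)v,v\big\rangle
+\kappa\big\langle(T^{(1)}-\alpha)w,w\big\rangle+\fa_0(z',z').
\end{equation}

The first summand is nondegenerate on $\cE_0$, because $p$ is none of the
$p_{ik}$. The second is nondegenerate on $\cE_1$ by the definition of that space.
The third is stable of index $n$ on $\cF$. So \eqref{limit} is stable, and for
small $s$ of sign $\kappa$ the form $\fa_s$ has the same index:
\begin{align*}
\mor(\fa_s)=n&+\card\{(i,k):\lambda_i^{(1)}=\alpha,\ \lambda^{(2)}_{ik}<\beta\}\\
&+\card\{(i,k):\kappa(\lambda_i^{(1)}-\alpha)<0\}.
\end{align*}
The pairs counted here are exactly those for which
$p_{ik}(s)-p(s)=(\lambda_i^{(1)}-\alpha)s+(\lambda_{ik}^{(2)}-\beta)s^2$ is
negative for small $s$ of sign $\kappa$. This proves \eqref{eqcount}.\qed

\end{document}
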